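\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Gin}{Gin}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\im}{im}
\newcommand{\mm}{\mathbf m}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\La}{\textstyle\bigwedge}

\begin{document}
\title{Componentwise linearity and cancellation of Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

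\begin{abstract}
Let $M$ be a graded submodule of a free module over a polynomial ring in $n$ variables, and suppose that $\ini(M)$ is componentwise linear. Caviglia and Varbaro gave a necessary condition for the equality $\beta_i(M)=\beta_i(\ini(M))$. We give a necessary and sufficient one. In particular, in characteristic zero and for $1\le i\le n$, an ideal has the same $i$th Betti number as its generic initial ideal if and only if it is componentwise linear over the subring generated by $n-i+1$ general linear forms. We also determine all the possible differences between the Betti tables of $M$ and $\ini(M)$, for every given bound on the linearity defect of $\ini(M)$; they are governed by face numbers of simplicial complexes. Finally we extend the theorem of Caviglia and Varbaro, in the optimal range, to arbitrary initial modules over arbitrary standard graded algebras.
\end{abstract}
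\maketitle

\section{Introduction}

Componentwise linear ideals, defined in \cite{HH}, have been tied to Gr\"obner degenerations almost from the start. By \cite{AHH}, in characteristic zero they are exactly the ideals having the same Betti numbers as their reverse lexicographic generic initial ideal. This paper studies what happens when just one Betti number is preserved, and by how much the Betti numbers can change.

Let $A=K[X_1,\dots,X_n]$ be standard graded over an infinite field, with homogeneous maximal ideal $\mm$. Throughout, $M$ is a graded submodule of a finitely generated graded free module $F$, and $N=\ini(M)$ is its initial module with respect to a weight. A graded module $L$ is \emph{componentwise linear} if $L_{\lr a}=AL_a$ has an $a$-linear resolution for every $a$. Erasing the entries of degree $>1$ in the minimal free resolution $\mathbb F$ of $L$ gives a complex $\lin(\mathbb F)$, and the \emph{linearity defect} $\ld(L)$ is the supremum of the $j$ with $H_j(\lin(\mathbb F))\ne0$; we set $\ld(0)=0$. By \cite[Theorem 3.2.8]{R}, $\ld(L)\le\ell$ if and only if the $\ell$th syzygy module of $L$ is componentwise linear. Here the $0$th syzygy module is $L$ itself.

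Caviglia and Varbaro proved in \cite[Theorem 5.7]{CV} that
\begin{equation}\label{CVthm}
\ld(N)=0\ \text{ and }\ \beta_i(M)=\beta_i(N)\quad\Longrightarrow\quad \ld(M)\le\max\{0,i-1\}.
\end{equation}
The case $i=0$ has an earlier counterpart for filtered modules over regular local rings \cite{RS}, and converses to that case for square-free initial ideals are studied in \cite{Y}. For $i\ge2$ the conclusion of \eqref{CVthm} is far from implying $\beta_i(M)=\beta_i(N)$, even for generic initial ideals (see Remark \ref{notsuff}). The following notion repairs this.

\begin{definition}
Let $y_1,\dots,y_p$ be independent linear forms and let $S=K[y_1,\dots,y_p]\subseteq A$. We say that $M$ is \emph{componentwise linear over $S$} if, for every $a$, the $S$-module $SM_a$ has an $a$-linear resolution over $S$.
\end{definition}

Assume that $N$ is componentwise linear and $1\le i\le n$. Our first main result, Theorem \ref{main}, says that $\beta_i(M)=\beta_i(N)$ if and only if $M$ is componentwise linear over the subring generated by $n-i+1$ general linear forms, and the sections of $F/M$ and $F/N$ by at most $n-i$ general linear forms have the same Hilbert functions. The second condition is automatic for generic initial ideals, so the theorem of \cite{AHH} extends to every homological degree (Corollary \ref{gin}).

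The closest earlier work concerns $N=\Gin(I)$ in characteristic zero. Building on \cite{C}, Conca, Herzog and Hibi \cite{CHH} translated the equality $\beta_i(I)=\beta_i(\Gin(I))$ into the annihilation by $\mm$ of certain Koszul homology modules of general linear forms. They deduced that the equality persists for all $j\ge i$. Murai and Singla \cite{MuS} refined this rigidity to single rows of the Betti table, and a version for modules is announced without proof in \cite[Remark 5.8]{CV}. The use of Koszul homology of general linear forms in our proofs comes from \cite{C,CHH}.

Our second main result replaces rigidity by a complete numerical description. The Betti table of $M$ arises from that of $N$ by consecutive cancellations \cite{G,P}. In Theorem \ref{class} we determine, for every $n$ and $\ell$, exactly which tables of cancellations occur with $\ld(N)\le\ell$. For $\ell=0$ the condition is that each row be a sum of face vectors of proper subcomplexes of the simplex on $n-1$ vertices. In characteristic zero all these tables occur, up to a shift of the rows, for pairs $(I,\Gin(I))$; this is Theorem \ref{ideals}. One consequence is that, when $N$ is componentwise linear,
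\[
\frac{\beta_j(N)-\beta_j(M)}{\binom nj}\ \le\ \frac{\beta_i(N)-\beta_i(M)}{\binom ni}\qquad\text{for }0\le i\le j\le n .
\]

Finally, in Theorem \ref{any} we remove the hypothesis $\ld(N)=0$ from \eqref{CVthm}. If $\beta_i(M)=\beta_i(N)$ for some $i\ge\ld(N)$, then all the later Betti numbers agree and $\ld(M)\le\max\{\ld(N),i-1\}$. This holds over every standard graded algebra, which may degenerate together with the module. Both the range of $i$ and the bound are optimal.

\section{Initial modules and Koszul homology}

This section fixes the notation and expresses cancellations in terms of Koszul complexes.

Give non-negative integral weights to the variables and to a homogeneous basis of $F$. The module $N$ is generated by the parts of largest weight of the elements of $M$; initial modules for term orders are a special case. Let $\tilde M\subseteq\tilde F=F[t]$ be the homogenization of $M$ with respect to the weight. It is bigraded by degree and weight, where $t$ has degree $0$ and weight $1$. The module $\tilde F/\tilde M$ is $K[t]$-free. The fibre of $\tilde M$ is $N$ at $t=0$ and $M$ at $t=1$, and every fibre at $t=\alpha\neq0$ is obtained from $M$ by rescaling the variables and the basis of $F$. See \cite[Ch.~15]{E} or \cite[Section 2]{CV}.

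Let $y=y_1,\dots,y_n$ be a basis of $A_1$, and let $W_p$ be the span of $y_1,\dots,y_p$. For a graded module $L$ we write $H_j(p;L)$ for the homology of the Koszul complex $\La^\bullet W_p\otimes_KL$. Its differential $\partial$ has components
\[
\partial^p_{j,a}(L):\ \La^{j+1}W_p\otimes L_a\longrightarrow\La^jW_p\otimes L_{a+1}.
\]
Let $\iota_1,\dots,\iota_n$ be the contractions with the basis dual to $y$. They anticommute with one another and with $\partial$. Omitting shifts, we have exact sequences
\begin{equation}\label{les}
H_j(p-1;L)\xrightarrow{\pm y_p}H_j(p-1;L)\to H_j(p;L)\xrightarrow{\iota_p}H_{j-1}(p-1;L)\xrightarrow{\pm y_p}H_{j-1}(p-1;L).
\end{equation}
A statement holds for \emph{general} $y$ if it holds on a non-empty Zariski open set of bases. The following facts are standard.

\begin{proposition}\label{std}
Let $L$ be a finitely generated graded $A$-module, and let $y$ be general. Then:
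\begin{enumerate}
\item $H^0_\mm(H_0(p;L))$ vanishes in degrees $>\reg(L)$.
\item For $j\ge1$, the module $H_j(p;L)$ has finite length and vanishes in degrees $>j+\reg(L)$. It is zero if $p\le\depth L$.
\item Every map $\partial^p_{j,a}(L)$ has the largest rank that it attains as $y$ varies.
\end{enumerate}
\end{proposition}

\begin{proof}
A general $y$ is almost regular on $L$, that is, the kernel of $y_p$ on $H_0(p-1;L)$ has finite length for all $p$ (see \cite[Section 4.3]{HH2}). Its first $\depth L$ elements form a regular sequence. Factoring out an almost regular linear form does not increase the regularity \cite[Proposition 20.20]{E}. This gives (1), and (2) follows from \eqref{les} by induction on $p$. By (2), for $a>n+\reg(L)$ the rank of $\partial^p_{j,a}(L)$ is determined by the Hilbert function of $L$ on a dense open set independent of $a$, and so it is maximal there. The remaining values of $a$ impose finitely many open conditions.
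\end{proof}

From now on a general $y$ is required to satisfy Proposition \ref{std} for $M$, $N$, $F/M$ and $F/N$. Finitely many further conditions will be added along the way. For $j\ge0$ put
\[
c^p_{j,a}=\rank\partial^p_{j,a}(M)-\rank\partial^p_{j,a}(N),
\]
and put $c^p_{-1,a}=0$. Since $M$ and $N$ have the same Hilbert function,
\begin{equation}\label{diff}
\dim H_j(p;N)_{j+a}-\dim H_j(p;M)_{j+a}=c^p_{j-1,a}+c^p_{j,a-1}.
\end{equation}
We call $c_{j,a}=c^n_{j,a}$ the \emph{cancellation numbers} of $(M,N)$. Write $B_L=\sum\beta_{j,j+a}(L)u^js^a$, so that the exponent of $s$ indexes the rows of the Betti table. Then \eqref{diff} gives
\begin{equation}\label{poly}
B_N-B_M=(u+s)\sum_{j,a}c_{j,a}u^js^a .
\end{equation}
Thus the cancellation numbers and the difference of the Betti tables determine each other.

Let $D=K[t]_{(t)}$ and $\mathcal M=\tilde M\otimes_{K[t]}D$. As usual (compare \cite[Lemma 2.1]{C}), cancellations are measured by torsion.

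\begin{lemma}\label{smith}
Let $y$ be general, and let $C^p_{j,a}\subseteq H_j(p;N)_{j+a+1}$ be the image of the $D$-torsion of $H_j(p;\mathcal M)_{j+a+1}$ under reduction modulo $t$. Then:
\begin{enumerate}
\item $\dim C^p_{j,a}=c^p_{j,a}$.
\item $c^p_{j,a}=0$ if and only if every cycle in $\La^{j+1}W_p\otimes N_a$ lifts to a cycle in $\La^{j+1}W_p\otimes\mathcal M_a$.
\item $\dim H_0(p;F/M)_a\le\dim H_0(p;F/N)_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
At $t=\alpha\ne0$ the map $\partial^p_{j,a}(\tilde M)$ becomes $\partial^p_{j,a}(M)$, computed for another basis of $A_1$. By Proposition \ref{std}(3), its rank over $K(t)$ is therefore its rank at $t=1$. Hence the Smith normal form of $\partial^p_{j,a}(\mathcal M)$ has exactly $c^p_{j,a}$ entries which are neither zero nor units. This proves (2).

The corresponding basis vectors of the target generate the torsion of the cokernel. They are cycles, because the Koszul complex is $D$-free, and their reductions are independent modulo boundaries. This proves (1). The same comparison of ranks for $\tilde F/\tilde M$ gives $\rank\partial^p_{0,a-1}(F/N)\le\rank\partial^p_{0,a-1}(F/M)$, which is (3).
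\end{proof}

The spaces $C_{j,a}=C^n_{j,a}$ do not depend on $y$. Contractions preserve torsion, so
\begin{equation}\label{stable}
\iota_kC_{j,a}\subseteq C_{j-1,a}\qquad\text{for all }k .
\end{equation}

\begin{remark}\label{ginfacts}
In characteristic zero we use the following facts on the reverse lexicographic generic initial ideal (see \cite{AHH} and \cite[Sections 3 and 4]{C}). The ideal $\Gin(I)$ is strongly stable, hence componentwise linear. If $I$ is componentwise linear, then $B_{\Gin(I)}=B_I$. For general $y$, the ideals
\[
I+(y_1,\dots,y_q),\qquad\Gin(I)+(y_1,\dots,y_q),\qquad\Gin(I)+(X_{n-q+1},\dots,X_n)
\]
have the same Hilbert function. Lastly, by \cite{EK}, $B_{\Gin(I)}=\sum_w s^{\deg w}(1+u)^{\max(w)-1}$. Here $w$ runs over the minimal monomial generators, and $\max(w)$ is the largest index of a variable dividing $w$.
\end{remark}

\section{Two lemmas on general linear forms}

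The first lemma contains what we need about the Koszul homology of $N$. For componentwise linear ideals, part (1) and its proof are due to Conca \cite[Section 4]{C}. Part (2) is related to \cite[Lemma 2.1]{CHH} and to the description of linear parts through the exterior algebra in \cite{EFS}.

\begin{lemma}\label{kos}
Assume $\ld(N)\le\ell\le n-1$. For general $y$ and all $j>\ell$:
\begin{enumerate}
\item $\mm H_j(p;N)=0$ for all $p$.
\item If $0\ne w\in H_j(n;N)$, then $\iota_kw\ne0$ in $H_{j-1}(n;N)$ for some $k\ge\ell+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the $\ell$th syzygy module of $N$. It is componentwise linear, and $\depth L\ge\ell+1$ because $N\subseteq F$. The connecting maps $H_{\ell+r}(p;N)\to H_r(p;L)$ are injective for $r\ge0$, and they commute up to sign with contractions. So it is enough to prove both statements for $H_r(p;L)$ with $r\ge1$.

Let $L_{\le a}$ be the submodule generated by the elements of degree at most $a$. It agrees with $L_{\lr a}$ in degrees $\ge a$, hence $\reg(L_{\le a})\le a$. There are finitely many distinct modules $L_{\le a}$ and $L/L_{\le a}$, and we take $y$ general for all of them. A class of degree $r+a$ in $H_r(p;L)$ comes from $H_r(p;L_{\le a})$, which vanishes in degree $r+a+1$. This proves (1).

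We claim that the natural map $H^0_\mm(H_0(p;L))\to L/\mm L$ is injective. Let $f\in(\mm L)_a$ represent an $\mm$-torsion class of $H_0(p;L)$. Then $f$ lies in $L'=L_{\le a-1}$. The kernel of $H_0(p;L')\to H_0(p;L)$ is a quotient of $H_1(p;L/L')$, so it has finite length. Hence the class of $f$ in $H_0(p;L')$ is $\mm$-torsion too. It has degree $a>\reg(L')$, so it is zero. This proves the claim.

By (1) and \eqref{les}, for $r\ge1$ we have inclusions
\[
0=H_r(\ell+1;L)\subseteq H_r(\ell+2;L)\subseteq\dots\subseteq H_r(n;L).
\]
Given $0\neq w\in H_r(n;L)$, let $k\ge\ell+2$ be the least index with $w\in H_r(k;L)$. By \eqref{les}, $\iota_kw$ is a non-zero element of $H_{r-1}(k-1;L)$, and it is killed by $\mm$. It remains non-zero in $H_{r-1}(n;L)$, by the above inclusions if $r\ge2$ and by the claim if $r=1$.
\end{proof}

The second lemma is a form of Cartan's test for involutivity (see \cite{S}), and is close to the criterion of Bayer and Stillman \cite{BS}. We prove the version that we need. For a subspace $U\subseteq F_a$, let $\sigma_q(U)$ be the dimension of its image in $F/(y_1,\dots,y_q)F$.

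\begin{lemma}[Cartan's test]\label{cartan}
Let $y$ be any basis of $A_1$, and let $S=K[y_1,\dots,y_p]$. Then
\[
\dim W_pU\ge\sigma_0(U)+\dots+\sigma_{p-1}(U).
\]
\begin{enumerate}
\item If equality holds, then $SU$ has an $a$-linear resolution over $S$, and equality holds for every smaller value of $p$.
\item If $SU$ has an $a$-linear resolution over $S$, then equality holds once $y_1,\dots,y_p$ is replaced by a general basis of $W_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $S$-module $F$ is graded free; let $G$ be a finitely generated graded free summand containing $U$. Let $L^q$ be the image of $SU$ in $G^q=G/(y_1,\dots,y_q)G$, regarded as a module over $S/(y_1,\dots,y_q)$. For $q<p$ the form $y_{q+1}$ is regular on $L^q$, and there is an exact sequence
\[
0\to T^q\to L^q/y_{q+1}L^q\to L^{q+1}\to0,\qquad T^q\cong(0:_{G^q/L^q}y_{q+1})(-1).
\]
The module $L^p$ is concentrated in degree $a$. Adding dimensions in degree $a+1$ gives
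\[
\dim W_pU=\sum_{q<p}\big(\sigma_q(U)+\dim T^q_{a+1}\big).
\]
So the inequality holds, with equality if and only if $T^q_{a+1}=0$ for all $q<p$.

(1) The condition $T^q_{a+1}=0$ says that, modulo $(y_1,\dots,y_q)F$, every element of $W_pU$ divisible by $y_{q+1}$ lies in $y_{q+1}U$. This persists when $p$ decreases. We show that $\reg(L^q)\le a$ by descending induction on $q$, the case $q=p$ being clear. If $\reg(L^{q+1})\le a$, then $T^q$ is generated in degrees $a$ and $a+1$. As $T^q_{a+1}=0$, it is concentrated in degree $a$. Hence $\reg(L^q)=\reg(L^q/y_{q+1}L^q)\le a$.

(2) A general basis of $W_p$ is almost regular on $G/SU$, so each $T^q$ has finite length. If $\reg(L^q)\le a$, then $T^q\subseteq H^0_\mm(L^q/y_{q+1}L^q)$ is concentrated in degree $a$, and it follows that $\reg(L^{q+1})\le a$. We conclude by ascending induction on $q$.
\end{proof}

\section{The possible cancellations}

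Here we describe all the tables $(c_{j,a})$. By a \emph{complex on $[m]=\{1,\dots,m\}$} we mean a non-empty family $\Delta$ of subsets of $[m]$ which is closed under taking subsets. It is \emph{proper} if $[m]\notin\Delta$. We set $f_\Delta(u)=\sum_{G\in\Delta}u^{|G|}$.

\begin{definition}
A polynomial in $u$ is \emph{$m$-admissible} if it is a finite, possibly empty, sum of polynomials $f_\Delta(u)$, where each $\Delta$ is a proper complex on $[m]$.
\end{definition}

For instance, the $2$-admissible polynomials are the $c_0+c_1u$ with integers $0\le c_1\le2c_0$. For any $m$, they are the Hilbert series of the finitely generated graded modules over an exterior algebra $E$ on $m$ generators which are generated in degree $0$ and vanish in degree $m$. Indeed, adding one generator at a time filters such a module by modules $E/J$. Passing from $J$ to an initial ideal preserves the Hilbert series, and monomial quotients of $E$ correspond to complexes. Thus admissibility can be tested by the Kruskal--Katona inequalities for modules \cite{AC}.

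We begin with the building blocks.

\begin{lemma}\label{block}
Let $a\in\mathbb Z$, let $0\le k\le n-2$, and let $\Delta$ be a proper complex on $[m]$, where $m=n-k-1$. There are a module $M\subseteq F$ and a weight, zero on the variables, such that $\ld(N)=k$ and
\[
B_N-B_M=(u+s)\,s^au^kf_\Delta(u).
\]
Moreover the coefficient of $s^{a+1}$ in $B_N$ is $u^k(1+u)^m$.
\end{lemma}

\begin{proof}
Call the last $k+1$ variables $Z_0,\dots,Z_k$, and let $z$ be their product. For each facet $G$ of $\Delta$ choose $v(G)\in[m]\setminus G$. Set
\[
Q=(X_1,\dots,X_m,Z_0^2,\dots,Z_k^2),\qquad P_G=(X_j:j\in G)+(X_{v(G)},Z_0,\dots,Z_k).
\]
Let $F=Ae_0\oplus\bigoplus_GAe_G$, with $\deg e_0=a-k-1$ and $\deg e_G=a-1$. Since $\mm z\subseteq Q$, there is a graded map $\phi:\bigoplus_GP_Ge_G\to(A/Q)e_0$ which sends each $X_{v(G)}e_G$ to $ze_0$ and the other displayed generators to zero. Define
\[
M=\Big\{f-g\ :\ f\in\bigoplus\nolimits_GP_Ge_G,\ \ g\in Ae_0,\ \ \phi(f)=g+Qe_0\Big\}.
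\]
Give weight $1$ to each $e_G$ and weight $0$ to $e_0$. Then $N=Qe_0\oplus\bigoplus_GP_Ge_G$.

Each $P_Ge_G$ has an $a$-linear resolution. The linear part of the Koszul resolution of $A/Q$ is the tensor product of the Koszul complex on $X_1,\dots,X_m$ with a complex of length $k+1$ having zero differential. So $\ld(A/Q)=k+1$ and $\ld(N)=k$. Row $a+1$ of $B_N$ comes from the Koszul generators involving all the $Z_r^2$, and it equals $u^k(1+u)^m$.

Now consider the exact sequence
\[
0\to(A/Q)e_0\to F/M\to\bigoplus\nolimits_G(A/P_G)e_G\to0 ,
\]
whose outer terms add up to $F/N$. We have $H_\bullet(n;A/P_G)=\La^\bullet(P_G)_1$. Let $\eta$ be a wedge product of variables of $P_G$ other than $X_{v(G)}$. The connecting map kills $\eta\otimes e_G$, and it sends $(X_{v(G)}\wedge\eta)\otimes e_G$ to the class of $\pm\eta\otimes ze_0$. By the K\"unneth formula, this class is zero unless $\eta$ involves all of $Z_0,\dots,Z_k$, and the classes of
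\[
\Big(\bigwedge_{j\in T}X_j\Big)\wedge Z_0\wedge\dots\wedge Z_k\otimes ze_0,\qquad T\subseteq[m],
\]
are independent. Hence those with $T\in\Delta$ form a basis of the image of the connecting map. The class indexed by $T$ has homological degree $|T|+k+1$ and degree $|T|+k+1+a$. Since $M,N\subseteq\mm F$, it contributes $(u+s)s^au^{k+|T|}$ to $B_N-B_M$.
\end{proof}

\begin{theorem}[Cancellation]\label{class}
Let $0\le\ell\le n-1$, and let $(c_{j,a})_{j\ge0,\,a\in\mathbb Z}$ be non-negative integers, almost all zero. The following are equivalent:
\begin{enumerate}
\item They are the cancellation numbers of a pair $(M,\ini(M))$ over $A$ with $\ld(\ini(M))\le\ell$.
\item For every $a$, the polynomial $\sum_{j\ge\ell}c_{j,a}u^{j-\ell}$ is $(n-\ell-1)$-admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Take $y$ general, and let $E$ be the exterior algebra on the $n-\ell-1$ contractions $\iota_{\ell+2},\dots,\iota_n$. By \eqref{stable},
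\[
C=\Big(\bigoplus_{j\ge0}C_{j,a}\Big)\Big/\Big(\bigoplus_{j<\ell}C_{j,a}\Big)
\]
is an $E$-module, and by Lemma \ref{kos}(2) its socle is $C_{\ell,a}$. Grade its $K$-dual by placing $C_{j,a}^*$ in degree $j-\ell$. This dual is then generated in degree $0$. By Lemma \ref{smith}(1), its Hilbert series is the polynomial in (2). Since $N$ is torsion-free, $\La^nW_n\otimes N_a$ contains no non-zero cycle, so $c_{n-1,a}=0$ by Lemma \ref{smith}(2). Thus the dual vanishes in degree $n-\ell-1$, and (2) holds.

Assume (2). Then $\sum c_{j,a}u^js^a$ is a sum of terms $s^au^\ell f_\Delta(u)$, with $\Delta$ proper on $[n-\ell-1]$, and of terms $s^au^k=s^au^kf_{\{\emptyset\}}(u)$ with $k<\ell$. Take the direct sum of the corresponding modules of Lemma \ref{block}.
\end{proof}

\begin{corollary}[Rigidity]\label{rigid}
Assume $\ld(N)\le\ell\le n-1$, and put $\delta_j=\beta_j(N)-\beta_j(M)$.
\begin{enumerate}
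\item If $c_{i,a}=0$ for some $i\ge\ell$, then $c_{j,a}=0$ for all $j\ge i$.
\item If $\beta_{i,i+a}(M)=\beta_{i,i+a}(N)$ for some $i>\ell$, then $\beta_{j,j+a}(M)=\beta_{j,j+a}(N)$ for all $j\ge i$.
\item The sequence $\delta_j/\binom{n-\ell}{j-\ell}$, for $\ell\le j\le n$, is non-increasing.
\end{enumerate}
\end{corollary}

\begin{proof}
If a complex on $[m]$ has $f_r$ faces with $r$ elements, double counting gives $(r+1)f_{r+1}\le(m-r)f_r$. So $f_r/\binom mr$ is non-increasing. This proves (1), and (2) follows by \eqref{diff}. For (3), put $c_j=\sum_ac_{j,a}$ and observe that
\[
\sum_{j\ge\ell}\delta_ju^{j-\ell}=c_{\ell-1}+(1+u)\sum_{j\ge\ell}c_ju^{j-\ell}.
\]
This is a sum of polynomials $f_\Delta$ for complexes on $[n-\ell]$, namely cones and copies of $\{\emptyset\}$.
\end{proof}

For generic initial ideals, (2) is the theorem of \cite{MuS}, and (3) contains the theorem of \cite{CHH}. One might expect further constraints in that special case. Up to a shift of the rows there are none.

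\begin{theorem}\label{ideals}
Let $\operatorname{char}K=0$, and let $(c_{j,a})$ be a finitely supported table such that every $\sum_jc_{j,a}u^j$ is $(n-1)$-admissible. Then for all $d\gg0$ there is a homogeneous ideal $I\subseteq A$ with
\[
B_{\Gin(I)}-B_I=(u+s)\,s^d\sum_{j,a}c_{j,a}u^js^a .
\]
In particular, as $I$ varies, the polynomials $\sum_j\big(\beta_j(\Gin(I))-\beta_j(I)\big)u^j$ are exactly the products of $1+u$ with the $(n-1)$-admissible polynomials.
\end{theorem}

\begin{proof}
We may assume that the table is non-zero, and that $\sum c_{j,a}u^js^a=\sum_hs^{a_h}f_{\Delta_h}(u)$ with $a_h\ge0$ and $\Delta_h$ proper on $[n-1]$. Let $\Gamma_h$ be the complex on $[n]$ whose facets are $[n-1]$ and the sets $G\cup\{n\}$, for $G$ a facet of $\Delta_h$. Then
\begin{equation}\label{gamma}
f_{\Gamma_h}=(1+u)^{n-1}+uf_{\Delta_h}.
\end{equation}
For each $h$ choose a basis $x_{h,1},\dots,x_{h,n}$ of $A_1$. For each facet $G$ of $\Gamma_h$ put $P_{h,G}=(x_{h,j}:j\in G)$. These primes have heights between $1$ and $n-1$, so for general bases none of them contains another. Let $Q$ be their intersection. Choose a linear form $x$ outside all of them, and forms $g_{h,G}\notin P_{h,G}$ lying in all the other primes.

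Let $d$ exceed $\reg(Q)$ and every $\deg g_{h,G}$. Put $b_h=a_h+d$, and let $w_{h,G}$ be the product of $g_{h,G}$ with the power of $x$ that brings its degree to $b_h$. Define $J=Q_{\ge d}+(w_{h,G})_{h,G}$. The embedding $A/Q\subseteq\bigoplus A/P_{h,G}$ shows that
\[
J/Q_{\ge d}\cong\bigoplus_{h,G}(A/P_{h,G})(-b_h).
\]
For $b\ge d$, both $Q_{\ge b}$ and $J_{\lr b}/Q_{\ge b}$ therefore have $b$-linear resolutions. So $J$ is componentwise linear. Let $V=\bigoplus_hK(-b_h)$. Let $\phi:J\to V$ be the surjection which kills $Q_{\ge d}$ and sends $w_{h,G}$ to the $h$th generator, and set $I=\ker\phi$.

We first compute $B_I$. The Koszul homology of $J/Q_{\ge d}$ lies in rows $\ge d$, that of $Q_{\ge d}$ lies in row $d$, and connecting maps raise the row by one. Hence $H_\bullet(n;J)\to H_\bullet(n;J/Q_{\ge d})$ is onto. It follows that the image of $H_\bullet(n;J)$ in $H_\bullet(n;V)=\bigoplus_h\La^\bullet A_1$ is $\bigoplus_h\sum_G\La^\bullet(P_{h,G})_1$. Its generating polynomial is $\sum_hs^{b_h}f_{\Gamma_h}$. The long exact sequence and \eqref{gamma} now give
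\begin{align}
B_I&=B_J+\sum_hs^{b_h}\Big(-f_{\Gamma_h}+\frac su\big((1+u)^n-f_{\Gamma_h}\big)\Big)\notag\\
&=B_J+\sum_hs^{b_h}\big((s-1)(1+u)^{n-1}-(u+s)f_{\Delta_h}\big).\label{BI}
\end{align}

Next we compute $B_{\Gin(I)}$. The module $J/I$ is generated by the elements $w_h=w_{h,[n-1]}$. Let $y_1$ be a general linear form. Since $P_{h,[n-1]}$ has height $n-1$, it contains $x-\lambda_hy_1$ for some $\lambda_h\in K$. Then $(x-\lambda_hy_1)w_h/x\in Q_{\ge d}$, so $w_h\in I+(y_1)$. Thus $I+(y_1)=J+(y_1)$.

By Remark \ref{ginfacts}, the ideals $\Gin(I)\subseteq\Gin(J)$ agree modulo $X_n$. So they have the same minimal generators not divisible by $X_n$, and
\[
B_{\Gin(I)}-B_{\Gin(J)}=g(s)(1+u)^{n-1}
\]
for some polynomial $g$. The Hilbert series of a module $L$ is $B_L(-s,s)/(1-s)^n$, and that of $J/I$ is $\sum_hs^{b_h}$. Hence $g(s)=(s-1)\sum_hs^{b_h}$. Since $B_{\Gin(J)}=B_J$, comparison with \eqref{BI} proves the first assertion. The second follows from it and Theorem \ref{class}.
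\end{proof}

\section{Componentwise linearity over general subrings}

We now turn to the equality of a single Betti number. The key point is that, for the vanishing of cancellations, dropping a general linear form amounts to raising the homological degree by one.

\begin{proposition}\label{transfer}
Assume $\ld(N)\le\ell\le n-1$. For all $j\ge\ell$, all $1\le p\le n$ and all $a$,
\[
c^p_{j,a}=0\quad\Longleftrightarrow\quad c_{j+n-p,a}=0 .
\]
\end{proposition}

\begin{proof}
The operator $\theta=\iota_{p+1}\circ\dots\circ\iota_n$ maps the Koszul complex on $W_n$ to the one on $W_p$. It commutes up to sign with $\partial$, and it commutes with reduction modulo $t$.

Assume $c_{j+n-p,a}=0$. By Lemma \ref{kos}(1) and \eqref{les}, the map $\iota_q:H_{r+1}(q;N)\to H_r(q-1;N)$ is onto for $r>\ell$. Therefore $\theta:H_{j+1+n-p}(n;N)\to H_{j+1}(p;N)$ is onto. So every cycle in $\La^{j+1}W_p\otimes N_a$ has the form $\theta z+\partial b$, where $z$ is a cycle in $\La^{j+1+n-p}W_n\otimes N_a$. By Lemma \ref{smith}(2), $z$ lifts to a cycle $\tilde z$. For any lift $\tilde b$ of $b$, the cycle $\theta\tilde z+\partial\tilde b$ lifts the given one. Hence $c^p_{j,a}=0$.

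Assume $c_{j+n-p,a}\ne0$, and fix $0\ne w\in C_{j+n-p,a}$. Applying Lemma \ref{kos}(2) $n-p$ times, we find $n-p$ distinct contractions whose product does not kill $w$. After reordering that basis, $\theta w\ne0$ in $H_j(n;N)$. This is an open condition on $y$, and $w$ does not depend on $y$, so it holds for general $y$. Now $w$ is the reduction of a torsion class $\tilde w$, and $\theta\tilde w$ is a torsion class of $H_j(p;\mathcal M)$. Its reduction is an element of $C^p_{j,a}$ with non-zero image in $H_j(n;N)$. Hence $c^p_{j,a}\ne0$.
\end{proof}

\begin{theorem}\label{main}
Assume that $N=\ini(M)$ is componentwise linear. Let $1\le i\le n$, put $p=n-i+1$, and let $y$ be general. The following are equivalent:
\begin{enumerate}
\item $\beta_i(M)=\beta_i(N)$.
\item $\beta_j(M)=\beta_j(N)$ for all $j\ge i$.
\item $M/(y_1,\dots,y_p)M$ and $N/(y_1,\dots,y_p)N$ have the same Hilbert function.
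\item $M$ is componentwise linear over $K[y_1,\dots,y_p]$, and for every $q\le n-i$ the modules $M+(y_1,\dots,y_q)F$ and $N+(y_1,\dots,y_q)F$ have the same Hilbert function.
\end{enumerate}
Moreover $\beta_0(M)=\beta_0(N)$ is equivalent to these conditions for $i=1$.
\end{theorem}

\begin{proof}
By \eqref{poly} and Corollary \ref{rigid}(1), both (1) and (2) say that $c_{i-1,a}=0$ for all $a$. Likewise $\beta_0(M)=\beta_0(N)$ says that $c_{0,a}=0$ for all $a$. By Proposition \ref{transfer}, $c_{i-1,a}$ vanishes if and only if
\[
c^p_{0,a}=\dim W_pM_a-\dim W_pN_a
\]
does. So (1) and (2) are equivalent to (3).

The numbers $\dim W_qM_a$, $\dim W_qN_a$, $\sigma_q(M_a)$ and $\sigma_q(N_a)$ are constant on the open set of general bases, by Proposition \ref{std}(3). If $y$ lies in this set, then so does the basis obtained by replacing $y_1,\dots,y_q$ with a general basis of $W_q$. Hence, for $U=M_a$ or $U=N_a$, no change of basis is needed in Lemma \ref{cartan}(2).

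Since $AN_a$ has a linear resolution, equality holds in Lemma \ref{cartan} for $U=N_a$ and $n$ forms. It then holds for $p$ forms as well. By Lemma \ref{smith}(3) we have $\sigma_q(M_a)\ge\sigma_q(N_a)$. Thus
\[
\dim W_pM_a\ \ge\ \sum_{q<p}\sigma_q(M_a)\ \ge\ \sum_{q<p}\sigma_q(N_a)\ =\ \dim W_pN_a .
\]
Condition (3) says that both inequalities are equalities for all $a$. By Lemma \ref{cartan}, equality in the first one for all $a$ means that $M$ is componentwise linear over $K[y_1,\dots,y_p]$. Equality in the second one for all $a$ is the remaining part of (4).
\end{proof}

By Remark \ref{ginfacts}, the second part of (4) always holds for generic initial ideals. We obtain:

\begin{corollary}\label{gin}
Let $\operatorname{char}K=0$, let $I\subseteq A$ be a homogeneous ideal, and let $1\le i\le n$. Then $\beta_i(I)=\beta_i(\Gin(I))$ if and only if $I$ is componentwise linear over the subring generated by $n-i+1$ general linear forms.
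\end{corollary}

\begin{remark}\label{notsuff}
By \eqref{CVthm}, the condition of Corollary \ref{gin} implies $\ld(I)\le i-1$. It is strictly stronger for every $2\le i\le n-1$. Indeed, $I=(X_1,\dots,X_{n-2},X_{n-1}^2,X_n^2)$ has $\ld(I)=1$. On the other hand $\Gin(I)=(X_1,\dots,X_{n-2},X_{n-1}^2,X_{n-1}X_n,X_n^3)$, so $\beta_i(\Gin(I))-\beta_i(I)=\binom{n-1}i$ for all $i$.
\end{remark}

Proposition \ref{transfer} gives a criterion also when $N$ is not componentwise linear.

\begin{corollary}
Let $\ld(N)\le\ell<i\le n$, put $p=n-i+\ell+1$, and let $y$ be general. Then $\beta_i(M)=\beta_i(N)$ if and only if $\dim H_{\ell+1}(p;M)=\dim H_{\ell+1}(p;N)$.
\end{corollary}

\begin{proof}
By \eqref{diff}, the first condition says that all $c_{i-1,a}$ and $c_{i,a}$ vanish. The second says that all $c^p_{\ell,a}$ and $c^p_{\ell+1,a}$ vanish. Apply Proposition \ref{transfer}.
\end{proof}

We conclude with the extension of \eqref{CVthm} itself. Let $I\subseteq\mm$ be a homogeneous ideal and let $\tilde R=A[t]/\tilde I$. Its fibres at $t=1$ and $t=0$ are $R=A/I$ and $R'=A/\ini(I)$. Let $\tilde L$ be a finitely generated bigraded $\tilde R$-module which is $K[t]$-free, with fibres $L$ at $t=1$ and $L'$ at $t=0$. Taking $I=0$ and $\tilde L=\tilde M$ gives $L=M$ and $L'=N$.

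\begin{theorem}\label{any}
Let $\ell=\ld_{R'}(L')$, and assume that $\beta^R_i(L)=\beta^{R'}_i(L')$ for some $i\ge\ell$. Then $\beta^R_j(L)=\beta^{R'}_j(L')$ for all $j\ge i$, and
\[
\ld_R(L)\le\max\{\ell,i-1\}.
\]
\end{theorem}

\begin{proof}
Take a minimal bigraded free resolution of $\tilde L$ over $\tilde R$. Its fibres $\mathbb F$ and $\mathbb F'$ resolve $L$ and $L'$, and $\mathbb F'$ is minimal. Fix bihomogeneous bases, and split the $j$th differential as $d_j=d_j^0+d_j^1+\cdots$ according to the degree of its entries, with $d_0=0$. The entries of $d_j^0$ are scalar multiples of powers of $t$, so $d_j^0$ vanishes at $t=1$ only if it is zero. Hence $\beta^R_j(L)=\beta^{R'}_j(L')$ if and only if $d_j^0=0$ and $d_{j+1}^0=0$.

For $j>\ell$ the complex $\lin(\mathbb F')$ is exact in position $j$, and its boundaries have no constant terms. So $d_j^1|_{t=0}$ kills no non-zero constant vector. Dividing by a power of $t$, we see that $d^1_j$ kills no non-zero vector with entries in $K[t]$. If moreover $d_j^0=0$, then the degree one part of $d_jd_{j+1}=0$ reads $d_j^1d_{j+1}^0=0$, whence $d_{j+1}^0=0$. By induction from $j=i+1$, we get $d_j^0=0$ for all $j\ge i$. This is the first assertion.

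Now let $j>\max\{\ell,i-1\}$. The degree two part of $d_jd_{j+1}=0$ reads $d_j^1d_{j+1}^1=0$. Put $H=\ker d_j^1/\im d_{j+1}^1$. Then $H/tH$ embeds in $H_j(\lin(\mathbb F'))=0$, so $H=0$ by the graded Nakayama lemma. The element $t-1$ is regular on the bigraded module $\operatorname{coker}d_j^1$. Therefore the three-term complex given by $d_{j+1}^1$ and $d_j^1$ stays exact at $t=1$.

This specialization is the associated graded complex of $F_{j+1}\to F_j\to F_{j-1}$ for the $\mm$-adic filtration, so its exactness does not depend on the bases. Finally, $\mathbb F$ is the direct sum of the minimal resolution of $L$ and a trivial complex in homological degrees $<i$. Removing the trivial complex changes neither $F_{j+1}\to F_j$ nor the kernel of the linear part of $F_j\to F_{j-1}$. So the linear part of the minimal resolution of $L$ is exact in position $j$.
\end{proof}

\begin{remark}
Theorem \ref{any} is optimal already over $A$. Let $1\le r\le m=n-\ell-1$. Apply Lemma \ref{block} with $k=\ell$, taking for $\Delta$ the subsets of $[m]$ with fewer than $r$ elements. Then $\ld(N)=\ell$, and $\beta_j(M)\ne\beta_j(N)$ exactly for $\ell\le j\le\ell+r$. Row $a+1$ of $B_M$ is $u^\ell\big((1+u)^m-f_\Delta\big)$, which starts in homological degree $\ell+r$. The generators in that spot are cycles of the linear part and are not boundaries, so $\ld(M)\ge\ell+r$.

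Thus the bound $i-1$ is attained for $i=\ell+r+1$. Furthermore $\beta_i(M)=\beta_i(N)$ for every $i<\ell$, and for these $i$ both conclusions of the theorem fail.
\end{remark}

\end{document}
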